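\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Flag-transitive, point-imprimitive symmetric $2$-designs]{A short proof
of the classification of the flag-transitive, point-imprimitive symmetric
$2$-designs with $k>\lambda(\lambda-3)/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B05; 05B25; 20B25}
\keywords{Symmetric design; flag-transitive group; imprimitive group}

\begin{abstract}
By a theorem of Montinaro, a symmetric $2$-$(v,k,\lambda)$ design with
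$k>\lambda(\lambda-3)/2$ and a flag-transitive, point-imprimitive group is one
of eight known designs. We give a much shorter proof, which shows directly that
$\lambda\leq4$.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

A \emph{symmetric $2$-$(v,k,\lambda)$ design} $\D$ consists of $v$ points and
$v$ subsets of size $k$, the \emph{blocks}, such that any two points lie
together in exactly $\lambda$ blocks. We always suppose that $2<k<v$. A
\emph{flag} is an incident point--block pair. A group of automorphisms of $\D$
is \emph{flag-transitive} if it has one orbit on flags, and it is then
\emph{point-imprimitive} if it preserves a non-trivial partition of the points.

For a design with such a group, $k$ is bounded in terms of $\lambda$. This was
shown by Davies \cite{Da} in 1987 and made explicit by O'Reilly Regueiro
\cite{ORR} in 2005. In 2006, Praeger and Zhou \cite{PZ} found that only four
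families of parameters are possible when $k>\lambda(\lambda-3)/2$. Mandi\'c and
\v{S}uba\v{s}i\'c \cite{MS} treated $\lambda\leq10$, leaving two parameter sets
open. In 2022, Montinaro settled two of the families in \cite{Mo1} and the other
two in \cite{Mo2}. The outcome, published in \cite{Mo3}, is the theorem which we
reprove here.

\begin{theorem}[Montinaro]\label{main}
Suppose that a symmetric $2$-$(v,k,\lambda)$ design $\D$ with
$k>\lambda(\lambda-3)/2$ has a flag-transitive, point-imprimitive group of
automorphisms. Then, up to isomorphism, $\D$ is
\begin{enumerate}
\item one of the two $2$-$(16,6,2)$ designs of \cite{ORR};
\item the $2$-$(45,12,3)$ design of \cite{Pr};
\item the $2$-$(15,8,4)$ design of \cite{ORR,PZ}; or
\item one of the four $2$-$(96,20,4)$ designs of \cite{LPR}.
\end{enumerate}
\end{theorem}

The papers quoted in the statement determine all the flag-transitive,
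point-imprimitive designs with these four parameter sets. So, as in the original
proof, what has to be shown is that $\lambda\leq4$ in the four families of
\cite{PZ}.

We do this for all four families, and we assume no result of
\cite{MS,Mo1,Mo2,Mo3}. We do not need the classification of the flag-transitive
$2$-designs with $v=k^2$ and $\lambda\mid k$, which occupies three papers and
underlies \cite{Mo1}. Nor do we need the analysis of quasiprimitive groups, the
lists of large subgroups and of linear groups with primitive prime divisors, the
Diophantine theorems or the machine computation used in \cite{Mo2}. The proof
does still depend on the classification of the finite simple groups, chiefly
through the list of $2$-transitive groups and the theorems of \cite{LPS} and
\cite{LS}.

The argument runs as follows. We call the families types $0$--$3$; types $1$ and
$2$ are those of \cite{Mo2}. In type $0$, a Frattini argument (Lemma
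\ref{frattini}) shows that $\lambda$ is a prime power. A minimal flag-transitive
group then has an elementary abelian normal subgroup whose orbits are the
classes, and the problem becomes one of linear algebra (Section \ref{S0}). In
the other types we find a simple normal subgroup which is transitive on points
(Section \ref{SAS}). In type $1$, every prime dividing its order divides the
order of a class stabilizer. This remark and \cite{LPS} leave only two groups of
degree $36$ (Section \ref{S1}). Types $2$ and $3$ are handled together in
Section \ref{S23}: the number of classes is prime to $6$, and a class stabilizer
has no chief factor large enough to act on a class.

Several ideas come from Montinaro's work. These are the use of the bound on fixed
points to control the kernel on the classes, the plan of reducing to an almost
simple group on the classes, and, in type $2$, the congruence for the primes
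dividing the number of classes together with the appeal to \cite{LS}. Most of
Lemma \ref{basic0}, and the idea of studying an elementary abelian normal
subgroup in type $0$, are in \cite{Mo1}.

\section{Preliminary reductions}

Throughout, $\D$ is as in Theorem \ref{main}, and $G$ is a flag-transitive group
preserving a non-trivial partition $\Sigma$ into $d$ classes of size $c$. We fix
$\Delta\in\Sigma$ and $x\in\Delta$. We write $K$ for the kernel of $G$ on
$\Sigma$ and $H$ for the group induced by $G_\Delta$ on $\Delta$, and we put
$\rho=k/\lambda$. The $p$-part of an integer $m$ is $m_p$.

\begin{theorem}[{\cite[Theorem 1.1]{PZ}}]\label{PZ}
There is a constant $\ell$ such that every block meets every class in $0$ or
$\ell$ points, and $\Sigma$ is of one of the following types.
\[
\begin{array}{c|c|c|c|c|l}
\text{type}&\rho&c&d&\ell&\\ \hline
0&\lambda+1&\lambda^2&\lambda+2&\lambda&\\
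1&\lambda+1&\rho+1&\lambda^2&2&\\
2&\lambda/2&\rho+1&2\rho^2-2\rho+1&2&\rho\text{ is even or an odd square}\\
3&(\lambda+5)/2&2\rho+1&\rho^2-3\rho+1&3&\lambda\text{ is odd}
\end{array}
\]
\end{theorem}

\begin{lemma}\label{sub}
\begin{enumerate}
\item If $O\neq\{x\}$ is a $G_x$-orbit of points and $B$ is a block through $x$,
then $|O|=\rho|B\cap O|$.
\item Every $G_x$-orbit on $\Sigma\setminus\{\Delta\}$ has length divisible by
$\rho$.
\item In type $1$, $\lambda$ is even. In type $3$, $\lambda$ is divisible by
$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$ blocks through $x$ meet $O$ equally often and cover it $\lambda$ times,
which gives (1). Part (2) follows because $c\equiv1\pmod\rho$. The number of
blocks through $x$ meeting a given class other than $\Delta$ is $c\lambda/\ell$,
which gives (3).
\end{proof}

\begin{lemma}\label{fix}
\begin{enumerate}
\item A non-trivial automorphism fixes equally many points and blocks, and at
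most $k+\sqrt{k-\lambda}$ of each. A group of automorphisms has equally many
orbits on points and on blocks.
\item If $f\leq k+\sqrt{k-\lambda}$, then any $f$ points and $f$ blocks form at
most $f(\lambda+\sqrt{k-\lambda})$ flags.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite[Theorems 3.1 and 3.3, Corollary 3.7]{La}. Put
$\theta=\sqrt{k-\lambda}$. The incidence matrix $\N$ satisfies
$\N\N^{\top}=\theta^2I+\lambda J$. Splitting off the constant parts of the two
characteristic vectors, we see that the number of flags in (2) is at most
$kf^2/v+\theta f(1-f/v)=f(\theta+f(k-\theta)/v)$. Now use
$(k+\theta)(k-\theta)=\lambda v$.
\end{proof}

\begin{lemma}\label{frattini}
Let a finite group $X$ act on $\lambda^2$ points, with a transitive normal
subgroup $N$. Call an $r$-subgroup of $X$ \emph{full} if it maps onto a Sylow
$r$-subgroup of $X/N$. Suppose that, for each prime $r\mid\lambda+1$, every full
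$r$-subgroup fixes one point and has all its other orbits of length divisible by
$(\lambda+1)_r$. Then $\lambda$ is a prime power.
\end{lemma}

\begin{proof}
Fix a point $x$ and primes $p\mid\lambda$ and $r\mid\lambda+1$. Consider the
$p$-subgroups $Y$ of $N$ such that $Y$ contains a Sylow $p$-subgroup of $N_x$,
$X=NN_X(Y)$, and some full $r$-subgroup of $X_x$ normalizes $Y$. A Sylow
$p$-subgroup of $N_x$ is one, by the Frattini argument in $X_x$. Choose $Y$
maximal, and extend its full $r$-subgroup to a Sylow $r$-subgroup $P$ of
$N_X(Y)$. Then $P$ is full, and its fixed point must be $x$.

Let $Y_1$ be a Sylow $p$-subgroup of $N_N(Y)$. By the Frattini argument, its
normalizer in $N_X(Y)$ maps onto $X/N$, and so contains a full $r$-subgroup
$P_1$. After conjugating in $N_X(Y)$ we have $P_1\leq P$. Thus $Y_1=Y$ by
maximality, so $Y$ is a Sylow subgroup of $N$. The $P$-invariant set $x^Y$
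therefore has size $\lambda_p^2$. Letting $r$ vary, we get
$\lambda_p^2\equiv1\pmod{\lambda+1}$. Two different primes $p$ would give
$\lambda^2\geq(\lambda+2)^2$.
\end{proof}

\begin{lemma}\label{zs}
If $a\geq3$, then $(2^{a-1}-1)^3\nmid|GL_a(2)|$. If $t$ is an odd prime and
$a\geq1$, then $2(t^a-1)^2\nmid|GL_a(t)|$.
\end{lemma}

\begin{proof}
Consider a primitive prime divisor of $2^{a-1}-1$ or of $t^a-1$. By Zsigmondy's
theorem this leaves $a=7$ in the first statement, where $7^3\nmid|GL_7(2)|$, and
$a\leq2$ in the second, where the group is too small.
\end{proof}

We shall use the list of finite $2$-transitive groups \cite[Section 7.7]{DM}.
Such a group is affine, or its socle is one of the following:
\begin{itemize}
\item $A_n$, of degree $n$;
\item $PSL_n(r)$, $PSU_3(r)$, $Sz(r)$ or ${}^2G_2(r)'$, of degree
$\frac{r^n-1}{r-1}$, $r^3+1$, $r^2+1$ or $r^3+1$;
\item $Sp_{2m}(2)$ with $m\geq3$, of degree $2^{m-1}(2^m\pm1)$;
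\item a \emph{sporadic example}: $PSL_2(11)$ or $M_{11}$ of degree $11$,
$M_{11}$ or $M_{12}$ of degree $12$, $A_7$ of degree $15$, $M_n$ of degree
$n=22,23,24$, $HS$ of degree $176$, or $Co_3$ of degree $276$.
\end{itemize}

\section{Classification of the $2$-designs of type 0}\label{S0}

This section is devoted to the following result.

\begin{theorem}\label{T0}
If $\Sigma$ is of type $0$, then $\lambda\leq4$.
\end{theorem}

Suppose that $\lambda\geq5$. We may take $G$ to be a minimal flag-transitive
group. Write $\Sigma=\{\Delta_1,\dots,\Delta_{\lambda+2}\}$ with
$\Delta=\Delta_1$. Each block misses exactly one class; let $\B_j$ be the set of
the $\lambda^2$ blocks missing $\Delta_j$.

\begin{lemma}\label{basic0}
\begin{enumerate}
\item $G_x$ is transitive on $\Sigma\setminus\{\Delta\}$. Hence $G^\Sigma$ is
$2$-transitive, and $x$ lies on $\lambda$ blocks of $\B_j$ for each $j\neq1$.
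\item If $r$ is a prime not dividing $\lambda$, an $r$-subgroup fixing two
points of $\Delta$ fixes a second class.
\item $H$ is primitive, and the kernel of $G_\Delta$ on $\Delta$ lies in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma \ref{sub}(2). The subgroup in (2) fixes one of the
$\lambda$ blocks through the two points, and hence the class which that block
misses. By Lemma \ref{sub}(1), the size of a block of imprimitivity of $H$ is
$1$ modulo $\lambda+1$, and hence so is the number of its translates. As
$\lambda^2<(\lambda+2)^2$, the group $H$ is primitive. The orbits of the kernel
on $\Sigma\setminus\{\Delta\}$ have a common length dividing $\lambda+1$, and by
(2) no prime divides this length.
\end{proof}

\begin{lemma}\label{K0}
$K\neq1$.
\end{lemma}

\begin{proof}
Suppose that $K=1$, so that $G_\Delta\cong H$. A non-trivial abelian normal
subgroup of $G_\Delta$ would have order $\lambda^2$, and so would act trivially
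on the $\lambda+1$ other classes. Hence there is none, which excludes the second
line of the list. Since $vk$ divides $|G|$, the order of
$G_{\Delta_1,\Delta_2}$ is divisible by $\lambda^3$. This excludes the sporadic
examples.

If $G$ is affine on $\Sigma$, the point-orbits of its socle have size
$\lambda+2$ and form a partition of type $1$. So $\lambda$ is even,
$\lambda=2^a-2$, and $\lambda^3$ divides $|GL_a(2)|$, against Lemma \ref{zs}.

If $G\geq A_{\lambda+2}$, then $\lambda^3\mid\lambda!$, so $\lambda\geq12$. Put
$n=\lambda+1$. Then $A_n$ is transitive on $\Delta$, and has a subgroup of index
$(n-1)^2<\binom n3$. By \cite[Theorem 5.2A]{DM}, the only indices in this range
are $1$, $n$, $\binom n2$ and $n(n-1)$, a contradiction.

Finally let $G=Sp_{2m}(2)$ and $\lambda=2^{m-1}(2^m+\varepsilon)-2$, where
$\varepsilon=\pm1$. The group $G_{\Delta_1,\Delta_2}=E:O^\varepsilon_{2m-2}(2)$,
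where $E$ is the natural module, is transitive on $\Delta$. As
$\lambda\equiv2\pmod4$, the $E$-orbits on $\Delta$ have a common length
$w\in\{2,4\}$. So the permutation character of $E$ has $\lambda^2(w-1)/w$
non-trivial constituents, counted with multiplicity. The orbits of
$O^\varepsilon_{2m-2}(2)$ on the non-trivial characters of $E$ have lengths
divisible by $\nu=2^{m-1}-\varepsilon$, and $\lambda\equiv1\pmod\nu$. Hence
$\nu\mid w-1$, which forces $m=3$ and $\lambda=34$. But $17\nmid|Sp_6(2)|$.
\end{proof}

\begin{lemma}\label{V}
$\lambda=q=p^e$ for a prime $p$. A Sylow $p$-subgroup $V$ of $K$ is elementary
abelian and normal in $G$. It is transitive on each $\Delta_j$ and each $\B_j$,
and it has the same orbits on flags as $K$.
\end{lemma}

\begin{proof}
As $H$ is primitive, $K$ is transitive on each class. We apply Lemma
\ref{frattini} to $K\trianglelefteq G_\Delta$. A full $r$-subgroup $P$ fixes a
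point of $\Delta$, since $r\nmid\lambda$. Its orbits on
$\Sigma\setminus\{\Delta\}$ have lengths divisible by $(\lambda+1)_r$. By Lemma
\ref{basic0}(2), so do its other orbits on $\Delta$. Hence $\lambda=q=p^e$.

The $K_x$-orbits on the blocks through $x$ have a common length, which divides
$q$ because $K$ preserves each $\B_j$. So every $K$-orbit on flags has $p$-power
length, and is a $V$-orbit. Since $G=KN_G(V)$, the group $N_G(V)$ is
flag-transitive, and so equals $G$. Now $V$ induces on each class a normal
$p$-subgroup of a primitive group, so $V$ is elementary abelian. It has $q+2$
orbits on points, hence $q+2$ on blocks.
\end{proof}

Let $V_i$ be the kernel of $V$ on $\Delta_i$, and put $h=|V_i|=|V|/q^2$. Since
$2q^2>q^2+2q$, Lemma \ref{fix}(1) gives $V_i\cap V_j=0$ for $i\neq j$. In
particular $h\leq q^2$. A \emph{spread} of $\F_p^{2e}$ is a set of $q+1$
subspaces of order $q$ which pairwise meet trivially.

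\begin{lemma}\label{spread}
No subgroup of $GL_{2e}(p)$ induces $A_{q+1}$ or $S_{q+1}$ on a spread.
\end{lemma}

\begin{proof}
A linear group fixing three members of a spread acts faithfully on each of the
three. So $(q-2)!/2$ would divide $|GL_e(p)|$, which is false for $q\geq5$.
\end{proof}

\begin{lemma}\label{h}
$V_j$ is also the kernel of $V$ on $\B_j$, and $h\mid q$. If $h=q$, then the
images of the $V_j$ with $j\neq i$ form a spread of $V/V_i$, and $q$ is even.
\end{lemma}

\begin{proof}
Let $W_j$ be the kernel on $\B_j$. These subgroups also have order $h$ and
pairwise meet trivially. For $i\neq j$ and $B\in\B_j$, the group $W_j$ preserves
the $q$-set $B\cap\Delta_i$, so $|W_j:W_j\cap V_i|$ divides $q$.

Suppose that $W_j\neq V_j$. Being normal in $G_{\Delta_j}$, the group $W_j$ is
then transitive on $\Delta_j$, so $h=q^2$ and $W_j\cap V_j=0$. This holds for
all $j$. For $i\neq j$, the subgroups $W_j\cap V_i$ of $W_j$ have order at least
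$q$ and pairwise meet trivially, so they have order $q$. Thus each $V_i$ carries
the spread $\{V_i\cap W_s:s\neq i\}$, whose members we label by $s$.

For distinct $i,j,l$, let $\pi:V_i\to V_j$ be the projection along $V_l$, an
isomorphism. If $s\neq i,j,l$, then $W_s=(W_s\cap V_j)\oplus(W_s\cap V_l)$, so
$\pi$ maps member $s$ to member $s$. It therefore maps the two remaining members
to the two remaining members. It cannot map member $l$ to member $l$, because
$w-\pi(w)$ would lie in $W_l\cap V_l=0$ for all $w\in V_i\cap W_l$. So it maps
$j$ to $l$ and $l$ to $i$. Projecting from $V_1$ to $V_2$ along $V_l$, and back
along $V_m$, we obtain the $3$-cycle $(2\;l\;m)$ on the spread of $V_1$. These
cycles generate $A_{q+1}$, against Lemma \ref{spread}.

Hence $W_j=V_j$ and $h\mid q$. If $h=q$, any two distinct subgroups
$V_i\oplus V_j$ and $V_i\oplus V_l$ meet in $V_i$. Indeed, the sets
$B\cap\Delta_i$ with $B\in\B_j$ are now the $V_j$-orbits on $\Delta_i$, and any
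two points of $\Delta_i$ lie in a block; so the $q+1$ images of the $V_j$ cover
$V/V_i$, and form a spread. Take $w\in V$ outside every $V_i$. For each $i$
there is exactly one $j\neq i$ with $w\in V_i\oplus V_j$. As in the classical
argument for hyperovals, this pairs off the $q+2$ indices.
\end{proof}

\begin{lemma}\label{KV}
If $K\neq V$, then $h=q$ and every prime divisor of $|K:V|$ divides $q-1$. Hence
$|K|$ is prime to $q+1$. If $q$ is odd, then $K=V$, $\dim V<3e$, and $G^\Sigma$
acts faithfully on $V$.
\end{lemma}

\begin{proof}
Let $R\neq1$ be a Sylow $r$-subgroup of $K$, where $r\neq p$; we may assume that
it fixes $x$. It fixes $|C_{V/V_j}(R)|$ elements of each of $\Delta_j$ and
$\B_j$. So it fixes $f$ points and $f$ blocks, for some $f$. By Sylow's theorem,
$N_G(R)$ is transitive on the fixed flags. So every fixed point, in $\Delta_i$
say, lies on the same number $b\equiv q\pmod r$ of fixed blocks of each $\B_j$
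with $j\neq i$. Lemma \ref{fix} gives $fb(q+1)\leq2qf$, whence $b=1$ and
$r\mid q-1$. Each $K_x$-orbit on the $q$ blocks of $\B_2$ through $x$ has
$p$-power length, and so contains a block fixed by $R$. Thus $K_x$, and with it
$V_1$, is transitive on these blocks. Hence $h=q$, and $q$ is even.

Now let $q$ be odd, so that $K=V$ and $h<q$. Suppose that $C=C_G(V)\neq V$. Then
$C$ is transitive on $\Sigma$, so the $V_i$ coincide and $h=1$. The group $C_x$
is trivial on $\Delta$, so $C_\Delta=V$ by Lemma \ref{basic0}(3). Thus
$C=V\times Z$ with $|Z|=q+2$. The $Z$-orbits form a $G$-invariant partition of
type $1$, against Lemma \ref{sub}(3).
\end{proof}

\begin{lemma}\label{17}
$q=16$ and $G^\Sigma=PSL_2(17)$.
\end{lemma}

\begin{proof}
The group $G^\Sigma_\Delta$ is a quotient of $H_x\leq GL_{2e}(p)$ by a subgroup
of order prime to $q+1$, and it is isomorphic to $H_x$ if $K=V$. Since $q\geq5$
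is a prime power, the list leaves the following groups of degree $q+2$.

\emph{Affine groups.} Here $q$ is odd. The $q+1$ non-trivial characters of the
socle are conjugate, so Lemma \ref{KV} gives $q+1\leq\dim V<3e$, which is false.

\emph{$A_{q+2}$ and $S_{q+2}$.} Lemmas \ref{spread} and \ref{h} give $h<q$. So
$K=V$ and $A_{q+1}\leq GL_{2e}(p)$. For $q=5,7$ this contradicts Lagrange's
theorem. For $q\geq8$, a faithful module for $A_{q+1}$ has dimension at least
$q-1>2e$ by \cite[Proposition 5.3.7]{KL}.

\emph{$A_7$, with $q=13$.} Its point stabilizer $PSL_3(2)$ is not a section of
$GL_2(13)$.

\emph{$M_{11}$ and $PSL_2(11)$, with $q=9$.} As $11\nmid|GL_4(3)|$, we have
$h=3$. So $V_1$ has three orbits on the nine blocks of $\B_2$ through $x$, and
$G^\Sigma_{\Delta_1,\Delta_2}$ permutes them transitively. In $M_{11}$ this
group is $3^2:Q_8$, which has no subgroup of index $3$. For $PSL_2(11)$ we have
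$H_x=A_5$. A Sylow $2$-subgroup of $H_x$ fixes a non-zero vector of $\F_3^4$,
because its three non-trivial characters are conjugate. It fixes none of the ten
other classes, against Lemma \ref{basic0}(2).

\emph{Socle $PSL_n(r)$.} Here $r\mid q+1$, and $G^\Sigma_\Delta$ has an
elementary abelian normal subgroup of order $r^{n-1}$. This lifts to a subgroup
$E$ of $H_x$ whose normalizer maps onto $G^\Sigma_\Delta$. Each orbit of the
normalizer on the non-trivial characters of $E$ has length at least $q/2$. So
$2e\geq q/2$, whence $q\in\{8,16\}$ and $n=2$. By Lemma \ref{basic0}(2), $E$ is
semiregular on the non-zero vectors, so it is cyclic and $r=17$. Its normalizer
in $GL_8(2)$ is $\Gamma L_1(256)$, which induces only $8$ automorphisms of $E$.
This excludes $PGL_2(17)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T0}]
We first determine a block of the remaining design on $\Delta$. Suppose that
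$K\neq V$, so that $h=16$ and $V=V_2\oplus V_3\oplus V_4$. An element of $K$
which is trivial on $V/V_1$ centralizes $V$, so it is a $2$-element and lies in
$V$. Since $K$ fixes each member of the spread, $K/V$ embeds in $GL_4(2)$. By
Lemma \ref{KV} its order divides $45$. So $K/V$ is abelian and central in $G/V$,
and $G/V=K/V\times PSL_2(17)$. The preimage of the second factor is
flag-transitive, against minimality. Hence $K=V$.

Let $M\leq V$ be a minimal normal subgroup of $G$. It is transitive on each
class, so $8\leq\dim M\leq12$. The irreducible $2$-modular degrees of
$PSL_2(17)$ are $1$, $8$ and $16$ \cite{Mod}. Hence $V=M\oplus V_2$ and $G$
centralizes $V/M$, so $G_{\Delta_2}$ centralizes $V_2$.

Take $B\in\B_2$ through $x$, and put $\Gamma=B\cap\Delta$ and $S=G_{B,\Delta}$.
Then $S$ is transitive on the $16$ points of $\Gamma$, and $S/V_2$ is cyclic of
order $8$. Identify $\Delta$ with $\F_{256}$ so that $x=0$, the group $H_x$ is
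generated by $z\mapsto\zeta z$ and $z\mapsto z^2$, where $\zeta$ has order $17$,
and $S$ contains a map $\sigma:z\mapsto z^2+\gamma$. The translations in $V_2$
commute with $\sigma$, and $16\mid8h$. So $V_2$ is generated by
$\tau:z\mapsto z+1$, and $S=\langle\sigma,\tau\rangle$ is abelian and regular on
$\Gamma$. Two non-zero points lie in one $H_x$-orbit exactly when their norms
$z^{17}\in\F_{16}$ are conjugate over $\F_2$. By Lemma \ref{sub}(1),
\begin{equation}\label{orbits}
\Gamma\text{ meets the orbit of $1$ once, and each of the four other orbits $2$
or $4$ times.}
\end{equation}

Let $\chi(z)=(-1)^{\Tr z}$, and write $\chi(Y)$ for the sum of $\chi$ over a set
$Y$. The blocks meeting $\Delta$ cut out the sets $\zeta^i\Gamma+w$, one block
for each pair $(i,w)$. So $\N\N^\top=256I+16J$ gives
$\sum_{i=0}^{16}\chi(\zeta^i\Gamma)^2=256$. As $\sigma$ preserves $\Gamma$, the
terms are constant on the two orbits of $i\mapsto2i$ on the non-zero residues
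modulo $17$. On one of these orbits $\Tr\zeta^i=1$, and the terms vanish because
$\Gamma+1=\Gamma$. Thus $\chi(\Gamma)^2+8b^2=256$ for an integer $b$, and
$\chi(\Gamma)\neq0$. Since $\chi(\Gamma)=\chi(\gamma)\chi(\Gamma)$, we get
$\Tr\gamma=0$, and so $\sigma^8=1$.

The map $\delta(z)=z^2+z$ is nilpotent. We have $\delta^7=\Tr$, and the kernels
of $\delta,\delta^2,\delta^4$ are $\F_2,\F_4,\F_{16}$. Call the least $i$ with
$\delta^i(z)=0$ the \emph{height} of $z$, and let $j\leq7$ be the height of
$\gamma$. The point $\sigma^i(0)$ has height $j$ for $i$ odd, $j-1$ for $i=2,6$,
and $j-3$ for $i=4$. Here $j\geq5$, because $w=\sigma^4(0)=\delta^3(\gamma)$ is
not $0$ or $1$. So the heights in $\Gamma\setminus\{0,1\}$ are $j$, $j-1$ and
$j-3$.

For $g\in S$, the points $g(0)$ and $g^{-1}(0)$ lie in one $H_x$-orbit. The
involutions of $S$ are $\tau$, $\sigma^4$ and $\sigma^4\tau$, so \eqref{orbits}
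puts $w$ and $w+1$ in one orbit. They lie in $\F_{16}$, and so they are
conjugate. If $j=7$, the four conjugates of $w$ are linearly independent with
sum $1$, so no two of them have sum $1$. Hence $j\leq6$, and $z^{16}+z\in\F_4$
for all $z\in\Gamma$.

By \eqref{orbits}, some $z\in\Gamma$ has norm in $\F_4\setminus\F_2$. It is a
root of a quadratic over $\F_4$, so $z\in\F_{16}$, its norm is $z^2$, and it has
height $2$. Therefore $j=5$. Again by \eqref{orbits}, some $z\in\Gamma$ has a
norm of height $3$. If $z\in\F_{16}$, then $z$ itself has height $3$, which does
not occur. Otherwise $z^{16}=z+1$, and the norm $\delta(z)$ has height $4$. This
is the final contradiction.
\end{proof}

\section{Reduction to the almost simple case}\label{SAS}

From now on $\lambda\geq5$, and $\Sigma$ is of type $1$, $2$ or $3$. The group
$H$ is transitive on the sets $B\cap\Delta$ of size $\ell\leq3$, and the
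stabilizer of such a set is transitive on its points, hence on its pairs. So $H$
is $2$-homogeneous. Its socle $T$ is therefore either elementary abelian of
order $c$, or simple with $H$ in the list of $2$-transitive groups
\cite[Theorem 9.4B]{DM}. Our goal here is the following.

\begin{theorem}\label{AS}
$G$ has a non-abelian simple normal subgroup $L$ which is transitive on points,
and $G^\Sigma$ is primitive and almost simple with socle $L^\Sigma\cong L$. In
particular, $T$ is a chief factor of $G_\Delta$ inside $L_\Delta$.
\end{theorem}

In type $2$ we have $\rho\neq4$: there is no symmetric $2$-$(125,32,8)$ design,
since the Bruck--Ryser--Chowla equation $X^2=24Y^2+8Z^2$ has no non-zero
solution, as one sees modulo $3$. So Theorem \ref{PZ} and Lemma \ref{sub}(3)
give
\begin{equation}\label{arith}
\begin{array}{llll}
\text{type 1:}&c\geq8,&c\text{ is even},&d\equiv4\pmod c;\\
\text{type 2:}&c\geq7,&4\nmid c,&d\equiv5\pmod c;\\
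\text{type 3:}&c\geq15,&c\equiv3\pmod6,&d\equiv2\pmod3.
\end{array}
\end{equation}
In every type,
\begin{equation}\label{size}
c<d<2\rho^2<2c^2,\qquad c\nmid d,\qquad c\nmid2(d-1).
\end{equation}

\begin{lemma}\label{prim}
$G^\Sigma$ is primitive, and a normal subgroup of $G$ not contained in $K$ is
transitive on points.
\end{lemma}

\begin{proof}
Type $0$ is excluded by Theorem \ref{T0}, and $\rho$ distinguishes the other
types. So every non-trivial $G$-invariant partition has classes of size $c$.
Hence $G^\Sigma$ is primitive. The orbits of a normal subgroup not contained in
$K$ then have size at least $d>c$.
\end{proof}

\begin{lemma}\label{kernel}
Suppose that $K\neq1$. Then no prime greater than $\ell$ divides $|K_x|$, and
$K$ contains an elementary abelian minimal normal subgroup $M$ of $G$, of order
$c=t^a$ with $t$ prime. Moreover $C_K(M)=M\neq C_G(M)$.
\end{lemma}

\begin{proof}
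An element of $K_x$ of prime order greater than $\ell$ fixes a block, and it
fixes each of its fixed blocks pointwise. So it fixes at least $k$ points, hence
two blocks, hence $2k-\lambda$ points. This contradicts Lemma \ref{fix}(1).

Let $M\leq K$ be a minimal normal subgroup of $G$. Then $T\leq M^\Delta$, so
either $T_x$ is a $2$-group, or it is a $\{2,3\}$-group and $c\equiv3\pmod6$. No
simple socle in the list has this property. So $T$ is abelian, $M$ is an
elementary abelian $t$-group, and $M^\Delta=T$.

The group $V=C_K(M)$ also induces $T$ on $\Delta$, so it is elementary abelian.
Let $h$ be the order of its kernel on a class, and suppose that $h>1$. Then
$t=\ell$. By Lemma \ref{prim} the $d$ kernels are distinct. A group of order
$\ell c$ has fewer than $2c\leq d$ subgroups of order $\ell$, so $h\geq\ell^2$.
Now $V$ has $d$ orbits on blocks, of equal length, so $|V_B|=h$ for any block
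$B$. On each of the $k/\ell$ classes met by $B$, the group $V_B$ induces a group
of order at most $\ell$. By averaging, some non-trivial element of $V_B$ fixes
at least
\[
c\cdot\frac k\ell\cdot\frac{h/\ell-1}{h-1}\geq\frac{ck}{\ell(\ell+1)}
\geq\frac{5k}4
\]
points, against Lemma \ref{fix}(1). So $V=M$ has order $c$.

Suppose that $C_G(M)=M$. Then $G/M\leq GL_a(t)$ has order divisible by $dk$. In
types $1$ and $2$ this contradicts Lemma \ref{zs}. In type $3$ we have $t=3$,
$a\geq3$ and $d\geq131$, and $d$ is prime to $6$. The groups
$X=\langle G/M,-1\rangle$ and $X_0=\langle G_\Delta/M,-1\rangle$ are transitive
on the non-zero vectors, and $|X:X_0|=d$. By Hering's classification of such
groups (see \cite[Appendix 1]{Li}), there are three cases.
\begin{itemize}
\item $X\leq\Gamma L_1(3^a)$. Then $d\leq a$.
\item $a=4$ and $X$ normalizes $SL_2(5)$ or $2^{1+4}$, or $a=6$ and
$X=SL_2(13)$. Then $d\leq91$.
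\item $X\leq\Gamma L_b(q)$ has a normal subgroup $Y=SL_b(q)$ or $Sp_b(q)$, where
$q^b=c$ and $b\geq2$. Then $X_0\cap Y$ contains a Sylow $3$-subgroup of $Y$, and
$O_3(X_0\cap Y)=1$ because $X_0$ is irreducible. By Tits' lemma
\cite[1.6]{Se}, a proper subgroup containing a maximal unipotent subgroup lies
in a proper parabolic subgroup. So $Y\leq X_0$ and $d\leq(q-1)a<c$.
\end{itemize}
Each case is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AS}]
Put $M=1$ if $K=1$. In either case, $C=C_G(M)$ satisfies $C\cap K=M$ and
$C^\Sigma\neq1$. We go through the O'Nan--Scott types of $G^\Sigma$
\cite[Chapter 4]{DM}.

Suppose that $G^\Sigma$ preserves a product structure, with $d=e^j$, $e\geq5$
and $j\geq2$. The $j(e-1)$ classes which differ from $\Delta$ in one coordinate
form a $G_\Delta$-invariant set, so $\rho\mid j(e-1)$. If $j\geq3$, then
$e^j<2j^2(e-1)^2$ forces $j=3$ and $e\leq15$, and none of these cubes is a value
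of $d$ allowed by Theorem \ref{PZ} and Lemma \ref{sub}(3). Let $j=2$. In type
$1$ we get $\rho\mid4$. In type $2$ we have $\rho<e<\sqrt2\rho$, so $e=\rho+1$
and $\rho=4$. In type $3$ we have $(\rho-2)^2<d<(\rho-1)^2$. All three are
impossible.

In the diagonal and twisted wreath types, $d$ is a power of the order of a
simple factor of the socle. So $d$ is even, we are in type $1$, and the order of
the socle is prime to $\rho$. By Lemmas \ref{sub}(2) and \ref{frattini}, $d$ is
a prime power, which is absurd.

So $G^\Sigma$ is affine or almost simple, and its socle lies in $C^\Sigma$. Let
$N$ be the preimage of the socle in $C$; it is a central extension by $M$.
Suppose that $N/M$ is an $s$-group of order $d$. Since $c<d$ and $c\nmid d$, the
prime $s$ does not divide $|M|$. Then $O_s(N)$ is a normal subgroup of $G$ of
order $d$, against Lemma \ref{prim}.

Thus $L=N'$ is quasisimple and transitive on points, and $Z(L)$ is $1$ or $M$.
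Suppose that $Z(L)\neq1$. A Schur multiplier has an elementary abelian quotient
of order $c\geq7$ only for $PSU_4(3)$ with $c=9$, and for $PSL_n(q)$ or
$PSU_n(q)$ with $c$ a prime dividing $(n,q\mp1)$ \cite[Theorem 5.1.4]{KL}. In
the first case $d=113$ does not divide $|L|$. In the second,
$d\geq q^{n-2}\geq6^{c-2}>2c^2$ by \cite[Theorem 5.2.2]{KL}. So $L$ is simple.
Finally, $L_\Delta$ induces a non-trivial normal subgroup of $H$, and this
contains $T$.
\end{proof}

\begin{lemma}\label{alt}
If $L=A_n$, then $L_\Delta$ is transitive on the $n$ letters.
\end{lemma}

\begin{proof}
Otherwise $d=\binom nb$ and $T=A_b$ for some $b$. Suppose that $c=b$. If
$n\leq c+2$ then $c\mid2(d-1)$, and if $n\geq c+3$ then $d>2c^2$; both
contradict \eqref{size}. Hence $(b,c)$ is $(6,10)$, $(7,15)$ or $(8,15)$. Then
$d\in\{64,145,365,29\}$, and none of these is $\binom nb$.
\end{proof}

\section{Classification of the $2$-designs of type 1}\label{S1}

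We now use the primes dividing $|G_\Delta|$ to prove the next result.

\begin{theorem}\label{T1}
If $\Sigma$ is of type $1$, then $\lambda\leq4$.
\end{theorem}

\begin{lemma}\label{36}
If $\Sigma$ is of type $1$ and $\lambda\geq5$, then $\lambda=6$, $K=1$, and
$(L,L_\Delta)$ is $(Sp_6(2),S_8)$ or $(PSU_3(3),PSL_2(7))$.
\end{lemma}

\begin{proof}
We have $|G:G_\Delta|=\lambda^2$, while $\lambda$ divides $k$ and hence
$|G_\Delta|$. Also $K$ is a $2$-group by Lemma \ref{kernel}, and $|L_\Delta|$ is
even. So \emph{every prime divisor of $|L|$ divides $|G^\Sigma_\Delta|$}. By
\cite[Corollary 5 and Table 10.7]{LPS}, a primitive almost simple group with
this property satisfies one of the following.
\begin{enumerate}
\item $L$ is alternating and $L_\Delta$ is intransitive.
\item $L=PSL_2(p)$ and $d=p+1$, where $p$ is a Mersenne prime.
\item $L_\Delta$ has a simple subgroup $L_0$ of index at most $2$, where
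$(L,L_0)$ is $(PSp_4(q),PSL_2(q^2))$ or, with $m$ even, one of
$(Sp_{2m}(q),\Omega^-_{2m}(q))$ for $q$ even,
$(\Omega_{2m+1}(q),\Omega^-_{2m}(q))$ for $q$ odd, and
$(P\Omega^+_{2m}(q),\Omega_{2m-1}(q))$.
\item $(L,L_\Delta)$ is one of finitely many further pairs. Those for which $d$
is an even square are the following.
\end{enumerate}
\[
\begin{array}{c|l}
\sqrt d&(L,L_\Delta)\\ \hline
6&(PSL_2(8),D_{14}),\ (PSU_4(2),S_6),\ (Sp_6(2),S_8),\ (PSU_3(3),PSL_2(7))\\
10&(HS,M_{22})\\
12&(PSL_3(3),13:3),\ (M_{12},PSL_2(11))\\
36&(PSU_4(3),A_7)\\
48&({}^2F_4(2)',PSL_2(25))\\
144&(PSU_5(2),PSL_2(11)),\ (PSU_6(2),M_{22})
\end{array}
\]
Lemma \ref{alt} excludes (1), and in (2) $d$ is not a square. In (3) we have
$T=L_0$. The characteristic divides $d=\lambda^2$, so $c\neq q^2+1$. The only
other $2$-transitive actions of degree at least $8$ are those of
$\Omega_{2m-1}(2)\cong Sp_{2m-2}(2)$, and then $d=2^{m-1}(2^m-1)$ is not a
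square. In (4), $L_\Delta$ must have a subgroup of index $c=\sqrt d+2$, which
leaves the two stated pairs. For these $T$ is non-abelian, so $K=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\lambda\geq5$, then $(v,k,\lambda)=(288,42,6)$ by Lemma \ref{36}. We use the
data in \cite{At}.

Let $L=Sp_6(2)$, so that $G=L$. The only maximal subgroups of index dividing
$288$ are the class stabilizers $S_8$. So a block stabilizer is $S_7$, with
orbits of lengths $1$ and $35$ on $\Sigma$. But a block meets $21$ classes.

Let $L=PSU_3(3)$. As $vk=2|L|$, we have $G=L.2$. Point and block stabilizers
have order $42$, and are the normalizers of the Sylow $7$-subgroups. So each
$G_y$ fixes a unique block $B_y$, which is a $G_y$-orbit. With this labelling of
the blocks, $\N$ is the adjacency matrix of an orbital of $G$. Its trace is $0$,
and its eigenvalues other than $42$ have modulus $6$.

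Inducing from $L_x=7:3$, we find that the permutation character of $G$ on points
has irreducible constituents of degrees
\[
1+7+14+21+27+42+64+2\cdot56 .
\]
Those of multiplicity one are rational, as their degrees are distinct. So $\N$
acts on each of the six non-trivial ones as $\pm6$. The trace of $\N^2$ is
therefore at least $42^2+36(175-112)>0$. Hence the orbital is self-paired, $\N$
is symmetric, and all its eigenvalues other than $42$ are $\pm6$.

The functions which are constant on classes afford $1+14+21$. On this space $\N$
has trace $0$, because $B_y$ misses the class of $y$. Taking the trace on its
complement gives
\[
\pm7\pm27\pm42\pm64\pm56\pm56=0 .
\]
Modulo $7$ we see that $27$ and $64$ carry the same sign. Hence
$\pm1\pm6\pm13\in\{0,\pm16\}$, which is false.
\end{proof}

\section{Classification of the $2$-designs of types 2 and 3}\label{S23}

It remains to prove the following.

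\begin{theorem}\label{T23}
If $\Sigma$ is of type $2$ or $3$, then $\lambda\leq4$.
\end{theorem}

Suppose that $\lambda\geq5$. The number $d$ is odd. In type $2$ we have
$2d=(2\rho-1)^2+1$, so every prime divisor of $d$ is $1$ modulo $4$. In type $3$
we have $4d=(2\rho-3)^2-5$, so every prime divisor of $d$ is $0$ or $\pm1$
modulo $5$. In both types, $d$ is prime to $42$.

If $c<17$, then $d\in\{29,61,113,145,181,265,365\}$. An almost simple primitive
group of such a degree contains $A_d$ \cite[Appendix B]{DM}, against Lemma
\ref{alt}. So $c\geq17$, and hence $\rho\geq10$. Recall also that $4\nmid c$.

\begin{lemma}\label{spor}
$L$ is not alternating, sporadic or ${}^2F_4(2)'$.
\end{lemma}

\begin{proof}
Let $L=A_n$. Since $d$ is odd and $d\neq15$, \cite{LS} and Lemma \ref{alt} give
$L_\Delta=(S_a\wr S_b)\cap L$. If $T$ is non-abelian, then $T=A_b$ and $b=c$, so
$d\geq1\cdot3\cdots(2c-1)>2c^2$. Otherwise $a\in\{3,4\}$ and $T=3^b$, with
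$G_\Delta$ acting monomially. Then $H$ is not $2$-homogeneous.

For the other groups and their automorphism groups, the primitive degrees prime
to $42$ are the following \cite{As,At}: $11$ and $55$ for $M_{11}$; $23$ and
$253$ for $M_{23}$; $275$ for $McL$; $1045$ for $J_1$;
$5^3\cdot31\cdot37\cdot67$ for $Ly$; and $11^2\cdot29\cdot31\cdot37\cdot43$ and
$23$ times this number for $J_4$. Each is divisible by $11$, $23$ or $31$, which
excludes type $2$. In type $3$, $d\geq71$ is prime to $23\cdot37$ and $4d+5$ is
a square, and again no degree qualifies.
\end{proof}

So $L$ is of Lie type over $\F_q$, in characteristic $s$ say. The use of a
subdegree which is a power of $s$ in the next proof is standard; see for
instance \cite{Sa}.

\begin{lemma}\label{par}
$L_\Delta$ is not parabolic.
\end{lemma}

\begin{proof}
Suppose that it is. If $L$ has rank $1$, then $d-1$ is a prime power. But $d-1$
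is $2\rho(\rho-1)$, or $\rho(\rho-3)$ with $3\nmid\rho$. So the rank is at least
$2$.

Assume first that $L_\Delta$ is conjugate in $L$ to its opposite. Its opposites
form a $G_\Delta$-orbit on $\Sigma$ on which the unipotent radical $Q$ is
regular. So $\rho$ is a power of $s$, and $d>|Q|$. Let $\alpha$ be a simple root
outside the Levi factor, and let $u$ be the order of its root subgroup. Then $Q$
contains a second root subgroup of order $u$, obtained by reflecting $\alpha$ in
an adjacent simple root. It also contains a third root subgroup, since the
maximal parabolics of $PSL_3(q)$ are not conjugate to their opposites. So
$d>2u^2$, and $d>q^3$ if $L$ is untwisted. By \eqref{size}, $\rho>u$.

Let $P$ be a Sylow $s$-subgroup of $G^\Sigma_\Delta$. Its orbits on
$\Sigma\setminus\{\Delta\}$ have lengths divisible by $\rho$. The Bruhat cell of
the reflection in $\alpha$ is an orbit of $P\cap L^\Sigma$ of length $u$. Hence
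$P$ moves this cell, and so induces a symmetry of order $s$ of the diagram. Thus
$L$ is untwisted and $\rho=sq$. If $s=2$, then $q\geq8$ and $d>q^3\geq2\rho^2$.
If $s=3$, then $L=P\Omega_8^+(q)$ and $d>q^9>2\rho^2$. Both contradict
\eqref{size}.

In the remaining cases $L_\Delta$ is a maximal parabolic subgroup, and $L$ is
$E_6(q)$, or $P\Omega^+_{2n}(q)$ on a family of maximal totally singular
subspaces with $n\geq5$ odd, or $PSL_n(q)$ on $i$-spaces with $i<n/2$. Since
$d\equiv1\pmod s$, \eqref{arith} shows that $T$ is not an $s$-group. So either
$c$ is a prime dividing $q-1$, or $T$ is a factor $PSL_b(q)$ of the Levi
subgroup and $c=[b]$, where $[b]=(q^b-1)/(q-1)<2q^{b-1}$.

For $E_6(q)$ we have $c\leq[5]$ and $d>q^{16}>2c^2$. For $P\Omega^+_{2n}(q)$ we
have $c\leq[n]$ and $d>q^{n(n-1)/2}>2c^2$, unless $(n,q)=(5,2)$, when $3\mid d$.
For $PSL_n(q)$ put $b=n-i$, so that $c\leq[b]$. If $i\geq2$, then
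$d\geq[b+2][b+1]/(q+1)>2[b]^2$. If $i=1$, then $d=q[b]+1$, so $c\neq[b]$ by
\eqref{size}. Thus $c$ is a prime dividing $q-1$, and $d<2c^2$ forces $n=3$.
Then $d\equiv3\pmod c$, against \eqref{arith}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T23}]
By Lemma \ref{par} and Tits' lemma, $s\mid d$, so $s\geq5$. As $c-1$ divides
$2(d-1)$, we have $s\nmid c-1$. Since $c\geq17$, the list of $2$-transitive
groups shows that $T$ is not of Lie type in characteristic $s$. We now apply the
classification of the primitive groups of odd degree \cite{Ka,LS}, and the
minimal degrees given in \cite[Theorem 5.2.2]{KL} and \cite{Va}.

Let $L$ be exceptional, arising from an algebraic group of rank $r$. Then
$L_\Delta$ is a subfield subgroup or appears in \cite[Table 1]{LS}. In all these
groups, a non-abelian composition factor is of Lie type in characteristic $s$ or
is one of $PSL_3(2)$, $PSU_3(3)$, $PSU_4(2)$, $Sp_6(2)$ and $\Omega_8^+(2)$.
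None of these five is the socle of a $2$-transitive group of degree $c\geq17$
with $4\nmid c$. An abelian chief factor of odd order has order $3$ or is a
section of a torus of shape $(q\pm1)^i$ with $i\leq r$, or of order $q^2\pm q+1$
in ${}^3D_4(q)$. So $c\leq q^r$, whereas $d>q^{2r+1}>2c^2$.

Let $L$ be classical, with natural module of dimension $n$, where $n\geq7$ in
the orthogonal case. Then $d\geq q^{n-2}$, so $c>n$ by \eqref{size}. The group
$L_\Delta$ is one of the following:
\begin{enumerate}
\item a subfield subgroup, or one of $A_4$, $S_4$, $A_5$, $M_{10}$,
$2^3.2^6.PSL_3(2)$, $\Omega_7(2)$, $\Omega_8^+(2)$;
\item a dihedral subgroup of $PSL_2(q)$;
\item with $n\geq3$, the stabilizer of a decomposition of the module into
$j\geq2$ summands, which are of equal dimension if $j\geq3$, and are orthogonal
if $L$ preserves a form.
\end{enumerate}
Since $c>n$, $c\geq17$ and $4\nmid c$, no non-abelian composition factor of
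these groups can be $T$, and (1) is impossible. So $T$ is abelian of odd order.
In (2), $c\leq(q+1)/2$ and $d\geq q(q-1)/2>2(c-1)^2\geq2\rho^2$, a
contradiction.

In (3), $T$ is a section of a product of $i$ cyclic groups of order $q\pm1$.
Here $i=1$ if $j=2$. If $j\geq3$, then either $L$ is linear or unitary and
$i=j-1$, or $L$ is orthogonal, $n=2j$ and $i=j$. Thus
$2c^2\leq2((q+1)/2)^{2i}<q^{2i}$, and it suffices to show that $d\geq q^{2i}$.
For $i=1$ this holds for the minimal degree of $L$. For $n=j=3$ we have
$d=q^3(q\pm1)(q^2\pm q+1)/6>q^4$. In the other linear and unitary cases
$d_s=q^{n^2(j-1)/2j}/(j!)_s$, and in the orthogonal case
$d_s=q^{j(j-1)}/(j!)_s$ with $j\geq4$. As $(j!)_s\leq
q^{\lfloor(j-1)/4\rfloor}$, both are at least $q^{2i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{T0}, \ref{T1} and \ref{T23} show that $\lambda\leq4$. By Theorem
\ref{PZ}, the parameters of $\D$ are then $(16,6,2)$, $(45,12,3)$, $(15,8,4)$ or
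$(96,20,4)$. The flag-transitive, point-imprimitive designs with these
parameters are those listed, by \cite{ORR}, \cite{Pr}, \cite{PZ} and \cite{LPR}
respectively.
\end{proof}

\end{document}
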